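# Optimal interconnect cost of time evolution on distributed quantum computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many Bell pairs are needed to simulate a nearest-neighbor spin chain that is split across the nodes of a distributed quantum computer. On two nodes, evolution for time $t$ with error $\epsilon$ can be performed deterministically with $O(t+\sqrt{\log(1/\epsilon)})$ Bell pairs and polynomially many local gates. On $k$ nodes of at least logarithmic size, $O(t+\sqrt{\log(k/\epsilon)})$ pairs per link suffice. Time-independent chains with 16 levels per site attain these bounds up to a constant factor. For spin-1/2 chains the bounds are tight up to the square root of a double logarithm. As a consequence, we obtain the sharp growth law of the approximate operator Schmidt rank of nearest-neighbor dynamics, with or without driving.

---

*Introduction –* The dynamics of interacting spins is among the oldest proposed applications of quantum computers [1,2]. Large instances may have to be spread over several processors, whose interconnects supply entanglement much more slowly than the processors execute gates [3]. The number of Bell pairs drawn from each interconnect is then a central cost of the simulation.

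Buessen, Segal, and Khait addressed this cost by enlarging the Trotter step on the bonds between nodes [4]. Their numerical results for XY and Ising chains suggest that about half of the interconnect uses can be saved. The dependence on $1/\epsilon$ remains polynomial. Feng *et al.* distributed post-Trotter algorithms and obtained $O(Lt+\log(1/\epsilon))$ transmitted qubits for a chain of $L$ sites on two nodes, together with an $\Omega(t)$ lower bound [5]. At fixed time, their best precision dependence is $\log(1/\epsilon)/\log\log(1/\epsilon)$. The query-optimal algorithm for time-dependent Hamiltonians has the same dependence [6]. Building on Ref. [7], Feng, Sun, Xiao, and Zhao recently gave a protocol whose weakly entangled resource states have expected total entropy $O(t)$ [8]. That entropy is a different quantity from the number of Bell pairs needed for one run at a prescribed error.

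The closest result on precision concerns classical representations. Mackay, Kim, Vu, and Kuwahara showed that a static propagator can be approximated with operator Schmidt rank $\exp[\widetilde O(t+\sqrt{\log(1/\epsilon)})]$, where $\widetilde O$ hides logarithmic factors [9]. For arbitrary driving their precision exponent is $2/3$. Their lower bounds use exponentially decaying interactions. Low rank is necessary for a cheap protocol, but it does not supply one: the usual implementation of a sum of product operators has a success amplitude that can be exponentially small in $t$.

In this work, we construct a deterministic, gate-efficient protocol that uses $O(t+\sqrt{\log(1/\epsilon)})$ Bell pairs, with no hidden logarithms and no dependence on $L$. We also prove a matching lower bound with static nearest-neighbor interactions. To our knowledge, both results are new. Complete proofs are given in the Supplementary information.

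*Models –* We consider $L$ sites of fixed dimension $d$ and a Hamiltonian

$$H=\sum_j h_j,\qquad \|h_j\|\le 1,$$

where $h_j$ acts on bond $j$, that is, on sites $j$ and $j+1$. After rescaling, this includes the models of Ref. [4]. After grouping sites, it includes every finite-range chain. The Hamiltonian is static unless we call it *driven*, in which case each $h_j$ is any piecewise continuous function of time obeying the same bound. We denote the propagator for time $t$ by $U$.

The chain is divided among $k\ge2$ linearly connected nodes with $m=L/k$ consecutive sites each. Nodes may use ancillas and classical communication. A protocol has *error* $\epsilon$ if its output is within trace distance $\epsilon$ of the exact output for every input, including inputs entangled with a reference. Its *cost* is the largest number of Bell pairs consumed on any link in any run. Teleporting a qubit costs one pair, and a remote two-qubit gate costs at most two. Throughout, $t\ge1$ and $0<\epsilon\le1/4$, and constants depend only on $d$.

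*Corrected sparse evolution –* Consider two nodes, Alice and Bob. The protocol is built in three steps.

First, we make the timing information sparse. In a Dyson expansion [10], the bond between the nodes acts at isolated moments. These moments need only be communicated precisely enough to order them relative to events on the two adjacent bonds. We therefore subdivide time only where events lie close together and record the subdivision in a string $D$. For a time slice of constant length, the propagator is then exactly

$$u=2\sum_D p(D)\,A_D\otimes B_D .$$

Here $A_D$ and $B_D$ are node-local contractions, and the length of $D$ is geometrically distributed under $p$. Oblivious amplitude amplification [11] turns this sum into a circuit with messages of constant mean length.

Second, we let all slices share one communication budget. Messages of different lengths occur in superposition, and padding each to a safe length would multiply the cost by a logarithm. Instead, each branch proceeds at its own pace, and a superposition of starting times hides how long it took. This device adapts the staggered execution of transducers [6,12]. With $O(M)$ transmitted qubits it yields an operator $\widetilde U$ within $e^{O(t)-\Omega(M)}$ of $U$.

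Third, we add back almost all of the residual $U-\widetilde U$. We expand it in the same way on $\ell$ further bonds inside Bob's node. Each term is implemented across the first of these bonds whose message is short, after Bob has lent Alice the intervening sites. Only terms with long messages on all $\ell$ bonds are dropped. Their weight is $e^{-\Omega(M\ell)}$, whereas the cost is $O(M+\ell)$. Choosing a lightly used bond among many is an idea of Arad, Kitaev, Landau, and Vazirani [13] that also underlies Ref. [9]. Correcting a cheap approximate simulation by a linear combination goes back to Berry and Novo [14].

*Results –* Balancing $M$ and $\ell$ gives the upper bound. Below, $C_0$ is a sufficiently large constant.

**Theorem 1.** *On two nodes of any sizes, $U$ can be implemented with error $\epsilon$ at cost*

$$O\big(t+\sqrt{\log(1/\epsilon)}\big).$$

*On $k$ nodes with $m\ge C_0\log(kt/\epsilon)$, the cost is $O(t+\sqrt{\log(k/\epsilon)})$. Both protocols are deterministic and use $\mathrm{poly}(L,t,\log(1/\epsilon))$ local gates. The two-node cost bound also holds for driven chains, with no claim about gates.*

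In particular, an error as small as $e^{-t^2}$ costs only a constant factor more than a constant error. The next result shows that the bound cannot be improved, even with unlimited local computation.

**Theorem 2.** *Let $m\ge C_0\log(kt/\epsilon)$ and $d\ge16$. There is a static chain for which every protocol with error $\epsilon$ has cost*

$$\Omega\big(\min\{t,L\}+\sqrt{\log(k/\epsilon)}\big).$$

*For $d\ge2$, the same holds with $\log(k/\epsilon)$ replaced by $\log(k/\epsilon)/\log\log(k/\epsilon)$.*

Moving the whole chain to one node and back costs $O(L)$. For $d\ge16$ and nodes of the stated size, the worst-case cost is therefore

$$\Theta\big(\min\{t,L\}+\sqrt{\log(k/\epsilon)}\big).$$

Linear growth in time was already known [5], and the new content of Theorem 2 is the precision term. It shows that the $\epsilon$-independent entropy of Ref. [8] cannot be converted into an $\epsilon$-independent number of Bell pairs. For spin-1/2, the hard instance is the XY domain-wall quench of Ref. [4] at a suitable coupling strength.

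Finally, let $D_\epsilon$ be the least operator Schmidt rank, across a given bond, of an operator within norm distance $\epsilon$ of $U$.

**Corollary 3.** *Every static or driven nearest-neighbor chain satisfies $\log D_\epsilon=O(t+\sqrt{\log(1/\epsilon)})$. Sufficiently long static chains with $d=16$ attain this order.*

For finite-range chains, this removes the logarithmic factors from the static law of Ref. [9]. It also improves the driven bound of that work, $\widetilde O\big(t+\sqrt{t\log(1/\epsilon)}+\log^{2/3}(1/\epsilon)\big)$. The exponent $2/3$, which is attained there with exponentially decaying interactions, thus cannot occur at finite range in one dimension.

*Conclusion –* We have determined the worst-case interconnect cost of simulating a spin chain jointly in time, precision, and number of nodes. Time and precision contribute additively, and precision enters only through the square root of its logarithm.

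These results are asymptotic and assume noiseless operations. The constants in our proofs are very large, and we claim no advantage over sparse Trotterization on present hardware. It remains open to close the factor $\sqrt{\log\log(k/\epsilon)}$ for nearest-neighbor spin-1/2 chains, to treat nodes of sublogarithmic size, and to extend the protocol to higher dimensions.

---

# Supplementary information

A unitary *block-encodes* $X$ if $X$ is its block with all ancillas in $|0\rangle$ at input and output. Every contraction has a block encoding. Our two-node protocols are unitary circuits that exchange qubits and return each register to its owner. Such a circuit can be inverted at the same cost, and controlled at an extra cost $O(1)$.

## I. Sparse time stamps

Alice holds the sites $j\le0$ and Bob the sites $j\ge1$. Fix $\ell\ge1$. If either node has fewer than $3\ell+2$ sites, teleporting them there and back costs $O(\ell)$, so we assume otherwise. For $0\le i\le\ell$, set

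$$V_i=h_{3i-1}+h_{3i}+h_{3i+1},\qquad H_i=H-V_0-\dots-V_i .$$

Only $V_i$ acts on sites $3i$ and $3i+1$. Expanding in clock-and-shift operators gives

$$V_i=\sum_{a=1}^{g}c_{i,a}P_{i,a},\qquad g=3d^4,\qquad |c_{i,a}|\le1 .$$

Each $P_{i,a}$ is a product of single-site unitaries on one of the three bonds. The coefficients may depend on time.

Put $s=4(g+1)$ and divide the evolution into $r=\lceil s^2t\rceil$ slices of length $\tau=t/r\le s^{-2}$. We use strings $D$ over an alphabet of size $2s(g+1)=s^2/2$, with probabilities $p(D)=\tfrac12s^{-2|D|}$. The length $n$ then has probability $2^{-n-1}$, and

$$\sum_Dp(D)\,(3/2)^{|D|}=2. \tag{S1}$$

**Lemma 1.** *For each slice there are contractions $K_{D_0\dots D_i}$, $0\le i\le\ell$, with the following properties.*

*(a) $K_{D_0\dots D_{i-1}}=2\sum_{D_i}p(D_i)K_{D_0\dots D_i}$. For $i=0$, the left side is the slice propagator $u$.*

*(b) Across bond $3i$, $K_{D_0\dots D_i}=A_{D_0\dots D_i}\otimes B^{(i)}_{D_i}$, where both factors are contractions.*

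*(c) For $i=0$ and the empty string, $K_\emptyset$ is unitary.*

*Proof.* A *configuration* is a finite set of events at distinct times in the slice, each carrying a label $a\in\{1,\dots,g\}$. Starting from the whole slice, split every interval that contains two or more events into $s$ equal parts. The nonempty intervals form a tree with one event in each leaf.

List the vertices of this tree in depth-first order. For each vertex, record its position within its parent, whether it is the last nonempty child, and either its event label or the mark "split". This takes one symbol per vertex and gives a string $D$ that determines the labeled tree. The empty configuration gives the empty string. The configurations with string $D$ are exactly those with one event, correctly labeled, in each leaf $I$. Their Lebesgue measure is $\prod_I|I|$.

We claim that

$$\prod_I|I|\le s^{-2|D|}. \tag{S2}$$

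For at most one event this follows from $\tau\le s^{-2}$. Otherwise, let the tree have $e\ge2$ leaves and $e'$ split vertices. The sum of the leaf depths equals the sum, over non-root vertices, of the number of events they contain. It is therefore at least $e+2(e'-1)\ge2e'$. Hence $\prod_I|I|\le\tau^es^{-2e'}\le s^{-2(e+e')}$, which is (S2).

Define $\theta(D)=s^{2|D|}\prod_I|I|\in[0,1]$, and set $\theta(D)=0$ if $D$ describes no configuration. Given $D_0,\dots,D_i$, draw every event time independently and uniformly from its leaf. Evolve under $H_i$ through the slice, and at each event of $D_j$ with label $a$ insert the *kick* $-\mathrm i\,c_{j,a}P_{j,a}$. Let $K_{D_0\dots D_i}$ be the expectation of this operator, multiplied by $\prod_{j\le i}\theta(D_j)$. It is a contraction, and (c) is immediate.

For (a), fix the kicks of $D_0,\dots,D_{i-1}$ and expand the evolution under $H_i+V_i$ in the absolutely convergent Dyson series in $V_i$. This series is an integral over configurations. Those with string $D_i$ contribute the average over their event times, multiplied by $\prod_I|I|=2p(D_i)\theta(D_i)$. Averaging over the earlier kicks gives (a).

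For (b), observe that only the kicks on bond $3i$ straddle the cut. During the leaf of such a kick, nothing else acts on sites $3i$ and $3i+1$, because the leaves of $D_i$ are disjoint. We may therefore move the kick to the start of its leaf and average its scalar coefficient separately. It then is a product operator applied at a time fixed by $D_i$. Every other kick lies on one side of the cut, and the times of these kicks are independent. The expectation thus factorizes. All kicks to the right of the cut belong to $D_i$. ∎

## II. Variable-length messages on a fixed budget

A *call* is a unitary $S=\sum_D|D\rangle\langle D|\otimes\mathcal B_D$. Here $D$ is held in a string register of Alice and $\mathcal B_D$ is a unitary at Bob's node. Its *duration* is $N(D)=2|D|+1$, which we also regard as an operator $N$ on the string register. We allow arbitrarily long strings for now and truncate them in Sec. IV.

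Consider a circuit of $J$ calls that alternate with unitaries $G_j$ at Alice's node. Sort its branches by total duration through

$$G_J\,z^NS_J\cdots G_1\,z^NS_1\,G_0=\sum_nz^n\,\mathcal C_n .$$

**Lemma 2.** *For every integer $M\ge1$, a protocol that exchanges $O(M)$ qubits block-encodes*

$$\frac1{\sqrt2}\sum_nw_n\,\mathcal C_n,\qquad w_n=\min\{1,\max\{0,2-n/M\}\}.$$

*The implied constant does not depend on $J$.*

*Proof.* Bob keeps a call counter and a stack, stored as an array with a pointer. He accepts a constant number of unitary instructions:

- *Idle* does nothing.
- *Push* $\sigma$ adds the symbol $\sigma$ to the current cell and advances the pointer.
- *Pop* $\sigma$ is the inverse of push $\sigma$.
- *Execute* applies $\mathcal B_D$ for the current call and stack content, then increments the counter.

A call is performed by $|D|$ pushes, one execute, and $|D|$ pops. These are $N(D)$ instructions, and they leave the stack empty.

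Alice keeps a clock with states $\mathrm{wait}(a)$, $\mathrm{run}(j,n)$ for $1\le n\le N(D)$, and $\mathrm{done}(a)$. In one round, she computes an instruction and sends it to Bob. It is the $n$th instruction of the current call if her clock reads $\mathrm{run}(j,n)$, and idle otherwise. Bob obeys it coherently and returns it. Alice uncomputes it and advances her clock by

$$\begin{aligned}
&\mathrm{wait}(a)\to\mathrm{wait}(a-1)\ \ (a\ge1), &&\mathrm{wait}(0)\to\mathrm{run}(1,1),\\
&\mathrm{run}(j,n)\to\mathrm{run}(j,n+1)\ \ (n<N(D)), &&\mathrm{run}(j,N(D))\to\mathrm{run}(j+1,1),\\
&\mathrm{done}(a)\to\mathrm{done}(a+1).
\end{aligned}$$

Here $\mathrm{run}(J+1,1)$ means $\mathrm{done}(0)$. Adding $\mathrm{done}(2M)\to\mathrm{wait}(M-1)$, which is never used, makes this a permutation for each $D$. Alice then applies $G_j$ conditioned on the clock reading $\mathrm{run}(j+1,1)$, for each $j\ge1$. Every round is thus unitary and exchanges $O(1)$ qubits.

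Alice begins by applying $G_0$ and preparing $M^{-1/2}\sum_{a=0}^{M-1}|\mathrm{wait}(a)\rangle$. The parties perform $2M$ rounds. A branch with initial delay $a$ and total duration $n$ ends in $\mathrm{done}(2M-1-a-n)$ if this argument is nonnegative, and is unfinished otherwise. Exactly $Mw_n$ delays allow it to finish. In all finished branches, Bob's stack is empty and his counter has the same value, which he subtracts.

Finally, Alice maps $(2M)^{-1/2}\sum_{a=0}^{2M-1}|\mathrm{done}(a)\rangle$ to $|0\rangle$. The coefficient of $\mathcal C_n$ in the resulting block is $Mw_n/\sqrt{2M^2}=w_n/\sqrt2$. ∎

## III. Two compute nodes

We choose

$$\eta=\frac{\epsilon^2}{20},\qquad \ell=\Big\lceil\sqrt{3\ln(1/\eta)}\Big\rceil,\qquad M=130r+\ell,\qquad y=(3/2)^{1/6}.$$

Then $M=O(t+\sqrt{\log(1/\epsilon)})$. Since $y^{130}>4\cdot1080$, the numbers $\beta=135^ry^{-M}$ and $\delta=64^r(2/3)^M$ satisfy

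$$8^r\beta\le\tfrac14,\qquad \delta\le e^{-M/3}\le\tfrac12 . \tag{S3}$$

**The sparse approximation.** Each slice receives fresh ancillas, and $\Pi$ projects onto their zero state. Let $W$ prepare $\sum_D\sqrt{p(D)}|D\rangle$, apply block encodings of $A_D$ and $B^{(0)}_D$ controlled on $D$, and undo the preparation. It contains one call, and $\Pi W\Pi=u/2$ by Lemma 1.

The reflection $1-2\Pi$ is a call of duration 3. Its one-symbol string tells Bob whether Alice's ancillas are zero. For each slice we use the amplified circuit $-W(1-2\Pi)W^\dagger(1-2\Pi)W$.

Insert $z^N$ at each call and define

$$\mu(z)=\sum_Dp(D)z^{N(D)},\quad u(z)=2\sum_Dp(D)z^{N(D)}K_D,\quad \bar u(z)=2\sum_Dp(D)z^{N(D)}K_D^\dagger .$$

Expand the two reflections. Where no $\Pi$ separates $W$ from $W^\dagger$, the controlled unitaries cancel and only their factors $z^N$ remain. The block of the slice is therefore

$$f(z)=z^6\Big[-\tfrac12u(z^3)+2\mu(z^2)u(z)-\tfrac12u(z)\bar u(z)u(z)\Big]. \tag{S4}$$

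In particular, $f(1)=u$.

In the first two terms, write $K_D=K_DK_\emptyset^\dagger K_\emptyset$. Every summand of (S4) is then a scalar monomial in $z$ times an operator of the form $K_{D''}K_{D'}^\dagger K_D$. By (S1), $\mu(y)\le\mu(y^2)\le\mu(y^3)=2y^3<5/2$. At $z=y$, the absolute values of the scalars sum to

$$y^6\big[\mu(y^3)+4\mu(y^2)\mu(y)+4\mu(y)^3\big]\le135 .$$

The product over all slices thus has the form $\sum_\pi a_\pi z^{n_\pi}Y_\pi$. The index $\pi$ lists the choice of term and strings in each slice. Each $Y_\pi$ is a product of $3r$ factors, with the same pattern of slices and adjoints for all $\pi$. Moreover,

$$U=\sum_\pi a_\pi Y_\pi,\qquad \sum_\pi|a_\pi|\,y^{n_\pi}\le135^r. \tag{S5}$$

Lemma 2 block-encodes $\widetilde U/\sqrt2$ at cost $O(M)$, where $\widetilde U=\sum_\pi w_{n_\pi}a_\pi Y_\pi$. Since $w_n=1$ for $n\le M$, the residual obeys

$$U-\widetilde U=\sum_{n_\pi>M}(1-w_{n_\pi})\,a_\pi Y_\pi,\qquad \sum_{n_\pi>M}|a_\pi|\le\beta. \tag{S6}$$

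**The correction.** Let $\mathbf D$ be a list of $3r$ strings with total length $|\mathbf D|$ and weight $\omega(\mathbf D)=\prod_{D\in\mathbf D}2p(D)$. Call the list *long* if $|\mathbf D|>M$, and *short* otherwise. By (S1),

$$\sum_{\mathbf D}\omega(\mathbf D)=8^r,\qquad \sum_{\mathbf D}\omega(\mathbf D)(3/2)^{|\mathbf D|}=64^r,\qquad \sum_{\mathbf D\ \mathrm{long}}\omega(\mathbf D)\le\delta .$$

Apply Lemma 1(a), or its adjoint, to each of the $3r$ factors of $Y_\pi$. Repeating this defines contractions that satisfy

$$Y_{\pi\mathbf D_1\dots\mathbf D_{i-1}}=\sum_{\mathbf D_i}\omega(\mathbf D_i)\,Y_{\pi\mathbf D_1\dots\mathbf D_i}.$$

By Lemma 1(b), $Y_{\pi\mathbf D_1\dots\mathbf D_i}$ is a product across bond $3i$. Its right factor depends only on $i$ and $\mathbf D_i$.

Expand each term of (S6) for $i=1,2,\dots,\ell$, stopping at the first short list. This gives

$$U-\widetilde U=\Delta+\Delta',\qquad \Delta=\sum_\xi b_\xi Y_\xi,\qquad \xi=(i,\pi,\mathbf D_1,\dots,\mathbf D_i).$$

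The coefficient is $b_\xi=(1-w_{n_\pi})a_\pi\prod_{j\le i}\omega(\mathbf D_j)$ if $\mathbf D_i$ is the first short list, and zero otherwise. The remainder $\Delta'$ collects the terms with $\ell$ long lists, so

$$\|\Delta'\|\le\beta\delta^\ell\le e^{-\ell^2/3}\le\eta .$$

To implement $\Delta$, use the probabilities

$$Q(\xi)=2^{-i}\,\frac{|a_\pi|y^{n_\pi}}{Z}\,\Bigg[\prod_{j<i}\frac{\omega(\mathbf D_j)(3/2)^{|\mathbf D_j|}}{64^r}\Bigg]\frac{\omega(\mathbf D_i)}{8^r}.$$

Here $Z\le135^r$ is the second sum in (S5). The unused probability $2^{-\ell}$ goes to a dummy index with $b_\xi=0$. By (S3),

$$\frac{2|b_\xi|}{Q(\xi)}\le2^{i+1}\,\beta\,\delta^{i-1}\,8^r\le1 .$$

The parties now proceed as follows.

1. Alice prepares $\sum_\xi\sqrt{Q(\xi)}|\xi\rangle$ and sends Bob a basis copy of $(i,\mathbf D_i)$. When $b_\xi=0$, she sends a fixed message instead. The message fits in $O(M)$ qubits, because $\mathbf D_i$ is short and $r,\ell\le M$.
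2. Controlled on $i$, Bob swaps his first $3i$ sites into a buffer of $3\ell$ sites and sends the buffer to Alice.
3. Alice block-encodes the left factor of $Y_\xi$, multiplied by the scalar $2b_\xi/Q(\xi)$. Bob block-encodes the right factor.
4. They undo steps 2 and 1.

This block-encodes $2\Delta$ at cost $O(M)$.

**Amplification.** Alice prepares a three-level control with probabilities $1/\sqrt2$, $1/4$, and $3/4-1/\sqrt2$. It selects the block encodings of $\widetilde U/\sqrt2$, $2\Delta$, and $0$, respectively. Undoing the preparation yields a block encoding of $X/2$, where

$$X=\widetilde U+\Delta,\qquad \|X-U\|\le\eta .$$

We allow $\|X-U\|\le2\eta$, to leave room for Sec. IV.

One more amplification uses this circuit or its inverse three times, together with two reflections. Its block is $(3X-XX^\dagger X)/2$. Since $\|XX^\dagger X-U\|\le(1+2\eta)^3-1\le14\eta$, this block is within $10\eta$ of $U$. For every input $|\psi\rangle$, the output therefore has overlap with $U|\psi\rangle|0\rangle$ of real part at least $1-10\eta$. The two states are within distance $\sqrt{20\eta}=\epsilon$, and no postselection is needed.

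The total cost is $O(M)$. Nothing so far required $H$ to be static, so this proves the two-node cost bound of Theorem 1 in both cases.

Each transmitted qubit at most doubles the operator Schmidt rank of a block. Thus $X$ has rank $2^{O(M)}$, which proves the upper bound of Corollary 3.

## IV. Local gate count

Let $H$ be static, and let $\eta'$ be $\eta$ divided by a sufficiently large polynomial in $M$.

**Strings.** The distribution $p$ draws a geometric length and then uniform symbols. Given $i$, the distribution $Q$ is a product of mixtures of such distributions, with at most three mixture components per slice and geometric ratios at most $3/4$. Restricting all strings to length $\Lambda=O(\log(M/\eta'))$ changes each distribution by at most $\eta'$ in total variation. The corresponding superpositions and the scalars $2b_\xi/Q(\xi)$ can then be produced with polynomially many gates.

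**Local factors.** Each factor in Lemma 1(b) now contains $n\le(\ell+1)\Lambda$ kicks, whose leaves have depth at most $\Lambda$. Round the kick times down to multiples of $\tau s^{-b}$, with $b\ge\Lambda$. Two kicks share a grid cell with probability at most $n^2s^{\Lambda-b}$. Otherwise their order is unchanged, and the operator changes by $O(ns^{-b})$, because each kick commutes with all but three bond terms. Thus $b=O(\Lambda+\log(n/\eta'))$ gives error $O(\eta')$.

A node prepares the uniform superposition of rounded times and sorts them reversibly. It applies the kicks and the controlled evolutions between them, and then undoes the sorting and the preparation. The evolutions are node-local, and the algorithm of Ref. [11] implements them with $\mathrm{poly}(L,\log(n/\eta'))$ gates. The clock and stack of Lemma 2 need only reversible arithmetic and controlled versions of these circuits.

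**Error propagation.** These changes do not affect the communication. Equation (S4) depends only on $p$ and the blocks $K_D$. On $|z|=1$, where $\|f(z)\|\le1$, it changes by $O(\eta')$. Each Taylor coefficient of the product over slices therefore changes by $O(r\eta')$, and $\widetilde U$ changes by $O(Mr\eta')$. The correction is an average of products of $3r$ contractions, so it changes by $O(r\eta')$. Hence $\|X-U\|\le2\eta$, and the total gate count is $\mathrm{poly}(L,t,\log(1/\epsilon))$.

## V. Many compute nodes

We separate the links by the method of Ref. [15]. We use the following form of the Lieb–Robinson bound [15,16]. There are constants $C,v\ge1$ such that deleting terms at distance at least $w$ from a bond changes the Heisenberg evolution of a norm-one operator on that bond, after time $t'$, by at most $Ce^{vt'-w}$.

Write $H=H_{\rm loc}+\sum_ch_c$, where $c$ runs over the bonds between nodes. Let $H^{(c)}$ contain the terms supported on the $\lfloor m/2\rfloor$ nearest sites on each side of $c$. These regions are disjoint.

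In the interaction picture of $H_{\rm loc}$, replace the evolution of each $h_c$ by its evolution under $H^{(c)}-h_c$. The resulting generators have disjoint supports. Duhamel's formula gives, after adjusting $C$,

$$\Big\|e^{-\mathrm iHt'}-e^{-\mathrm iH_{\rm loc}t'}\prod_ce^{\mathrm i(H^{(c)}-h_c)t'}e^{-\mathrm iH^{(c)}t'}\Big\|\le Ckt'e^{vt'-m/2}.$$

Use $J=\lceil4vt/m\rceil$ steps of length $t'=t/J$. The total error is at most $Ckte^{-m/4}$, which is below $\epsilon/4$ for large $C_0$.

Only the factors $e^{-\mathrm iH^{(c)}t'}$ are nonlocal, and each involves two nodes. Implement each with error $\epsilon/(2kJ)$ by Sec. III, and allow total error $\epsilon/4$ for the node-local factors. The cost per link is

$$J\cdot O\big(t'+\sqrt{\log(kJ/\epsilon)}\big).$$

For $J=1$, this is the claimed bound. For $J>1$, we have $t'\ge m/(8v)\ge1$ and $J\le t$. The term $t'$ then dominates, and the cost is $O(t)$. This completes the proof of Theorem 1.

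## VI. Lower bounds

We first show that large Schmidt coefficients can be obtained from a counting problem for a non-Hermitian operator.

**Lemma 3.** *Let $T$ be a sum of nearest-neighbor terms of norm at most 16, on a chain with two halves of at most $R+1$ sites each, $R\ge1$. Let $|f\rangle$ be a product state and $\mathcal X$ a set of $\rho$ basis labels of a half-chain. Suppose that, for all $x,y\in\mathcal X$, the element $\langle x,y|T^n|f\rangle$ vanishes unless $n$ equals a fixed $\nu\ge1$. Suppose also that $G_{xy}=\langle x,y|T^\nu|f\rangle$ is a positive definite integer matrix.*

*Then there is a Hermitian chain $H$ with $\|h_j\|\le1$ such that $e^{-\mathrm iH}|f\rangle$ has at least $\rho/2$ Schmidt coefficients of size at least $(32\nu)^{-4\nu}e^{-12R}$.*

*Proof.* Write $T=T_1+\mathrm iT_2$ with $T_1,T_2$ Hermitian, and put $H(\zeta)=(T_1+\zeta T_2)/32$. For $\zeta\in[-1,1]$ this is an admissible Hamiltonian. Define the $\rho\times\rho$ matrix

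$$F(\zeta)_{xy}=\langle x,y|e^{-\mathrm iH(\zeta)}|f\rangle .$$

At $\zeta=\mathrm i$ we have $F=(-\mathrm i/32)^\nu G/\nu!$. Since $\det G\ge1$, it follows that $|\det F(\mathrm i)|\ge(32\nu)^{-\nu\rho}$. For $|\zeta|\le3$, we have $\|H(\zeta)\|\le6R$, and so $|\det F(\zeta)|\le e^{6R\rho}$.

Substitute $\zeta=(w+w^{-1})/2$. The circle $|w|=1$ maps onto $[-1,1]$. The point $w=\mathrm i(1+\sqrt2)$ maps to $\mathrm i$. The circle $|w|=(1+\sqrt2)^2$ maps into $|\zeta|\le3$. Hadamard's three-circle theorem gives

$$|\det F(\mathrm i)|^2\le e^{6R\rho}\max_{\zeta\in[-1,1]}|\det F(\zeta)| .$$

Hence some real $\zeta\in[-1,1]$ has $|\det F(\zeta)|\ge[(32\nu)^{-2\nu}e^{-6R}]^\rho$.

This $F(\zeta)$ is a submatrix of the coefficient matrix of a normalized state, so its singular values are at most one. At least half of them must then be at least $[(32\nu)^{-2\nu}e^{-6R}]^2$. The ordered singular values of a submatrix bound those of the full matrix from below. ∎

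**Lemma 4.** *For all large $R$, there are a static chain with at most $R+1$ sites on each side of a cut and a product state $|f\rangle$ such that $e^{-\mathrm iH}|f\rangle$ has at least $2^{R/2}$ Schmidt coefficients of size at least $\sigma$. One can take $\sigma=e^{-O(R^2)}$ for $d=16$, and $\sigma=e^{-O(R^2\log R)}$ for $d=2$.*

*Proof for $d=16$.* We encode a classical machine in local transition terms, in the spirit of Feynman [1]. Its two halves are correlated through their running times, so that each interaction across the cut conveys about $\log R$ bits.

Set $b=\lfloor\frac12\log_2R\rfloor$ and $q=\lfloor R/(b+1)\rfloor$. In each half, number the sites $0,\dots,q(b+1)$ outward from the cut. A site holds a symbol from $\{\text{blank},0,1,\#\}$. It also holds either no head or a head in one of the states *out*, *back*, and *erase*. This gives $d=16$.

A head moves to an adjacent site without a head according to the following rules. Moves that would leave a half-chain are omitted.

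| State | Reads | Writes | New state | Moves |
|---|---|---|---|---|
| out | blank | blank | out | outward |
| out | 0 | 1 | out | outward |
| out | 1 | 0 | back | inward |
| out | # | blank | erase | inward |
| back | 1 | 1 | back | inward |
| back | blank | blank | out | outward |
| erase | anything | blank | erase | inward |

One further rule acts across the cut: if both sites 0 hold a head in state *erase*, both heads change to *out*.

Let $T^{\mathsf T}$ be the sum of the transition matrices of all rules. Each bond term is a $256\times256$ zero-one matrix with at most one nonzero entry per column. Its norm is therefore at most 16.

For $x=(x_1,\dots,x_q)$ with $0\le x_i<2^b$, define a half-chain state $|x\rangle$ as follows. Site 0 is blank and holds a head in state *out*. The remaining sites list $x_1\#x_2\#\cdots x_q\#$, each number written with $b$ bits, least significant first. Let $|f\rangle$ have blank tapes and both heads on the sites 0 in state *erase*. Then $\langle x,y|T^n|f\rangle$ counts the sequences of $n$ rule applications that lead from $(x,y)$ to $f$.

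In its $i$th excursion, a head walks to block $i$ and decrements the number there until it underflows. It then erases the block and returns to site 0. Each decrement takes between 2 and $2b$ moves. The number of moves $n_i(x_i)$ in the excursion is thus strictly increasing in $x_i$, and

$$n_i(x_i)\le2q(b+1)+2b\,2^b\le3R$$

for large $R$. The two heads interleave their moves arbitrarily, and the joint rule starts the next excursion only after both have returned. They reach $f$ exactly at the end of excursion $q$. If the joint rule fires again, they never return to state *erase*.

The count therefore vanishes unless $n=q-1+\sum_i[n_i(x_i)+n_i(y_i)]$. In that case it equals

$$G_{xy}=\prod_{i=1}^q\binom{n_i(x_i)+n_i(y_i)}{n_i(x_i)}=\prod_{i=1}^q\sum_{j\ge0}\binom{n_i(x_i)}{j}\binom{n_i(y_i)}{j}.$$

The vectors $\big(\binom nj\big)_{j\ge0}$ are linearly independent for distinct $n$, by triangularity. So $G$ is the Gram matrix of linearly independent tensor products. All its principal submatrices are positive definite integer matrices.

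Let $\mathcal X$ be a largest set on which $\sum_in_i(x_i)$ is constant. For large $R$,

$$\rho\ge\frac{2^{qb}}{3R^2}\ge2^{R/2+1},\qquad \nu\le7qR\le\frac{14R^2}{\log_2R}.$$

Thus $\nu\log(32\nu)=O(R^2)$, and Lemma 3 gives the claim.

*Proof for $d=2$.* Take $R$ spins on each side, let $T=\sum_j\sigma_j^-\sigma_{j+1}^+$, and let $|f\rangle=|{\uparrow\cdots\uparrow\downarrow\cdots\downarrow}\rangle$. Label a basis state by the sets $x$ and $y$ of flipped spins on the left and right, with positions counted from 0 at the cut.

For $|x|=|y|$, this state corresponds to the Young diagram with Frobenius coordinates $(x|y)$, and $T$ adds one box. So $\langle x,y|T^n|f\rangle$ vanishes unless $n=\nu=|x|+\sum_{a\in x}a+\sum_{b\in y}b$. In that case it counts standard tableaux, and Giambelli's formula [17] gives

$$G_{xy}=\nu!\,\det\Big[\frac1{a!\,b!\,(a+b+1)}\Big]_{a\in x,\;b\in y}.$$

The bracket is a diagonally rescaled Hilbert matrix. It is positive definite, and so are its exterior powers. Let $\mathcal X$ be a largest family of subsets with a common size and a common sum. Then $G$ is a positive definite integer matrix on $\mathcal X$, with $\rho\ge2^R/(R+1)^3$ and $\nu\le R^2$. Lemma 3 applies. Up to on-site $z$ rotations, the resulting Hamiltonian is a uniform XY chain. ∎

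**Proof of Theorem 2.** For larger $d$, we leave the extra levels unused. Consider a protocol of cost $E$ and an input that is a product across nodes. Local operations and classical communication cannot increase Schmidt rank. The output is therefore a mixture of pure states, each of Schmidt rank at most $2^E$ across every link.

*Precision.* Place a copy of the chain of Lemma 4, with Hamiltonian divided by $t$, across every link, and set all other terms to zero. This requires $m\ge2R+2$. Start every copy in $|f\rangle$, and suppose that $E<R/2$.

Test the copies from left to right by projecting each onto its exact final state. The earlier tests act entirely to the left of the current link, so they preserve the rank bound there. Conditioned on passing them, the current copy is a mixture of states of Schmidt rank at most $2^E<2^{R/2}$. By the Eckart–Young theorem, it passes with probability at most $1-\sigma^2$.

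The exact output passes all tests. Hence

$$(1-\sigma^2)^{k-1}\ge1-\epsilon,$$

which implies $\sigma^2\le4\epsilon/k$.

For $d=16$ and large $k/\epsilon$, this is false when $R=\lfloor c\sqrt{\log(k/\epsilon)}\rfloor$ with a small constant $c$. For $d=2$, it is false when $R=\lfloor c\sqrt{\log(k/\epsilon)/\log\log(k/\epsilon)}\rfloor$. Both choices satisfy $m\ge2R+2$. We conclude that $E\ge R/2$.

*Time.* Let $n=\lfloor\min\{t/\pi,L/3\}\rfloor$. The $2n$-spin Hamiltonian

$$\sum_{j=1}^{2n-1}\frac{\sqrt{j(2n-j)}}{2n}\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\big)$$

maps every computational basis state to its mirror image, up to a phase, in time $\pi n$ [18]. Multiply it by $\pi n/t\le1$ and center it on a middle link.

Entangle each spin in the left half maximally with a reference in its own node, and start the right half in $|{\downarrow\cdots\downarrow}\rangle$. The exact output is maximally entangled with Schmidt rank $2^n$ across the link. A protocol of cost $E$ has fidelity at most $2^{E-n}$, so $E\ge n$.

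Finally, the single term $(\pi/4t)\,\sigma^x\otimes\sigma^x$ on a link creates a Bell pair from a product state. Thus $E\ge1$, which covers bounded values of $t$ and $k/\epsilon$. The hardest of these three instances proves Theorem 2. ∎

An operator of Schmidt rank $D$ maps a product state to a vector of Schmidt rank at most $D$. Applying this to the same instances with $k=2$ proves the lower bound of Corollary 3.
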